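\documentclass[reqno]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\N{\mathbb{N}}
\def\L{\mathscr{L}}
\def\M{\mathscr{M}}
\def\ZF{\mathrm{ZF}}
\def\EZF{\mathrm{EZF}}
\def\ECT{\mathrm{ECT}}
\def\SMT{\mathrm{SMT}}
\def\KT{\mathsf{T}}
\def\KU{\mathsf{U}}
\def\dom{\mathrm{dom}}
\def\Out{\mathrm{Out}}
\def\Ret{\mathsf{ret}}
\def\New{\mathsf{new}}
\def\Put{\mathsf{put}}
\def\Get{\mathsf{get}}
\def\App{\mathrm{app}}
\def\Pack{\mathrm{pack}}
\def\Dn{\mathrm{dn}}
\def\Bx{\mathrm{box}}
\def\False{\mathbf{0}}
\def\True{\mathbf{1}}
\def\eps{\mathrel{\varepsilon}}
\def\neps{\mathrel{\not\varepsilon}}
\newcommand{\tv}[1]{\|#1\|}
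\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{Case #1:}}
\newcommand{\claim}[1]{\par\smallskip\noindent\textbf{Claim #1:}}

\begin{document}

\title{Self-referential set theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider set theories with an operator by which a theory refers to its own
theorems, and with quantification over sets into the scope of that operator.
We show that the full epistemic set theory of Goodman and \v{S}\v{c}edrov
(without choice) is consistent, relative to ZF, with knowledge of both
Epistemic Church's Thesis and Reinhardt's thesis that knowledge is recursively
enumerable. Given an inaccessible cardinal, we obtain an r.e.\ theory which
contains all these axioms and holds in an $\omega$-model where the operator
refers to that very theory.
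\end{abstract}

\section{Introduction}

Our subject is an idealized knower whose mathematics is set theory. We ask
whether such a knower can be a machine and know that it is one. As usual,
$\Box\phi$ may be read either as ``$\phi$ is known'' or as ``$\phi$ belongs to
the theory in question''.

For a knower whose mathematics is arithmetic, the matter is well understood.
Reinhardt \cite{reinhardt} showed, in the Epistemic Arithmetic that he and
Shapiro \cite{shapiro} introduced, that a knower aware of its own truthfulness
cannot know an index for its knowledge. He conjectured that it can nevertheless
know that some index exists. This is the \emph{Strong Mechanistic Thesis}
(SMT), and Carlson \cite{carlson2000} proved it consistent; see Koellner
\cite{koellner} for its bearing on the arguments of G\"odel, Lucas and Penrose.
Alexander showed that an exact index can be known if self-truth is given up
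\cite{alexandercode}, and extended both results to families of arithmetical
theories \cite{alexander}. Flagg \cite{flagg} proved the consistency of a
companion principle, \emph{Epistemic Church's Thesis} (ECT), which says that a
function whose values are known to be knowable is known to be computed by a
particular program; see also \cite{carlson2016}.

The arguments against mechanism, however, concern the whole of mathematics.
The corresponding formal system is the epistemic set theory EZF of Goodman
\cite{goodman} and \v{S}\v{c}edrov \cite{scedrov}. The closest result for it is
due to Rin and Walsh \cite{rinwalsh}. They proved ECT consistent with a weakened
theory, which omits $\in$-induction and modal collection, and has comprehension
and collection only for formulas beginning with $\Box$. They also explain why
their semantics does not reach EZF. We know of no published proof that EZF is
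consistent with either thesis.\footnote{For ECT alone, a plausible route is to
combine Flagg's interpretation of epistemic set theory in intuitionistic set
theory \cite{flaggset} with a realizability model of the latter. We have not
seen this carried out, and it does not address SMT.}

We settle both questions together. In the three findings below, the theses are
schemata in which arbitrary set parameters are allowed, and necessitation
applies to them, so that they are known as well as true.
\begin{enumerate}
\item If ZF is consistent, then so is $\EZF+\ECT+\SMT$.
\item Every arithmetical theorem of $\EZF+\ECT+\SMT$ is a theorem of ZF.
\item If there is an inaccessible cardinal, then $\EZF+\ECT+\SMT$ is contained
in an r.e.\ theory $K$ which holds in an $\omega$-model where the known
sentences are exactly the members of $K$. Any given r.e.\ set of arithmetical
truths can be included in $K$.
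\end{enumerate}
Like Rin and Walsh, we omit Goodman's axiom of choice. We do not claim that the
model in 3 is well founded.

The idea we start from is the one behind the first consistency result of
\cite{alexander}: use the Recursion Theorem to hand a construction the exact
code of its own output, and verify the remaining axioms generically, in all
extensions at once. There, the price of the exact code is the loss of
self-truth, and a separate argument by ordinal stratification is needed to
recover self-truth without the code. We give the code to a single computation
instead of to the theory. This keeps self-truth, and no stratification is
needed.

Several other ingredients are borrowed. Truth values made of stacks, and the
auxiliary membership relation, come from Krivine's classical realizability
\cite{krivine}, whose treatment of extensionality goes back to Friedman
\cite{friedman}. Interpreting $\Box$ by evidence that works for every choice of
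``absurdity'' is due to Flagg \cite{flagg} and Flagg and Friedman \cite{ff}.
Worlds that attach invariants to storage cells are standard in the semantics of
programming languages, and our self-fulfilling enumerations resemble Woodin's
universal algorithm \cite{woodin}. Lemma \ref{omegalemma} adapts Shoenfield's
completeness theorem for the recursive $\omega$-rule \cite{shoenfield}. All
adaptations are proved below.

\section{Preliminaries}

Our metatheory is ZF unless we say otherwise.

\begin{definition}
(Standard Definitions)
\begin{enumerate}
\item $\tup{\bullet,\bullet}$ is a primitive recursive bijection $\N^2\to\N$.
Longer tuples associate to the right: $\tup{a,b,c}=\tup{a,\tup{b,c}}$.
\item $r\cdot n$ is the value of the $r$th partial computable function at $n$.
An assertion $E\in X$ includes the assertion that the expression $E$ is defined.
\item $\KT$ and $\KU$ are Kleene's predicate and output function, and
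$m\in W_e$ means $\exists t\,\KT(e,m,t)$.
\item If $E$ is a partial computable expression, $\lambda n.E$ is the index for
$n\mapsto E$ given by the $S$-$m$-$n$ Theorem. It is always defined, and is
primitive recursive in the other variables of $E$. We write
$\lambda\tup{m,n}.E$ when the argument is to be decoded as a tuple. The scope of
$\lambda$ extends as far right as possible.
\item Implications associate to the right. $\overline n$ is the numeral for $n$,
and $\gn\phi$ is the G\"odel number of $\phi$.
\end{enumerate}
\end{definition}

It is convenient to give numbers a sort of their own. We check below that
nothing is lost by doing so.

\begin{definition}
(The Base Logic)
The language $\L$ has number variables $e,m,n,t,\ldots$ and set variables
$u,v,x,y,z,\ldots$. Number terms are built using symbols for the primitive
recursive functions. Set terms are set variables and expressions $\hat t$, where
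$t$ is a number term. Atomic formulas are equations of either sort and
memberships between set terms; primitive recursive relations are written as
equations. Formulas are built using $\to$, $\forall$ and $\Box$. We abbreviate
$0=1$ by $\bot$, $\phi\to\bot$ by $\neg\phi$, $\neg(\phi\to\neg\psi)$ by
$\phi\wedge\psi$, and $\neg\forall\neg$ by $\exists$, and define $\vee$ and
$\leftrightarrow$ as usual. A formula is \emph{arithmetical} if it involves
neither sets nor $\Box$.

The \emph{base logic} has the rules of modus ponens, generalization and
necessitation (from $\phi$ infer $\Box\phi$), and the following axioms.
\begin{enumerate}
\item $\phi\to\psi\to\phi$, \ $(\phi\to\psi\to\chi)\to(\phi\to\psi)\to\phi\to\chi$,
\ and $\neg\neg\phi\to\phi$.
\item $\forall n\,\phi(n)\to\phi(t)$ and
$\forall n(\phi\to\psi)\to\phi\to\forall n\,\psi$, with the usual restrictions
on variables, and the same for the set sort.
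\item $\Box(\phi\to\psi)\to\Box\phi\to\Box\psi$, \ $\Box\phi\to\phi$, \ and
$\Box\phi\to\Box\Box\phi$.
\item $n=n$, the defining equations of the function symbols, $\neg(n+1=0)$,
$m=n\to\phi(m)\to\phi(n)$, and induction on numbers for all formulas.
\end{enumerate}
A theory named by its axioms is the set of formulas derivable from those axioms
in the base logic. In particular, necessitation applies to every axiom.
\end{definition}

Write $\mathrm{Zero}(y)$ for $\Box\forall z\neg(z\in y)$ and
$\mathrm{Succ}(y,z)$ for $\Box\forall v(v\in z\leftrightarrow v\in y\vee v=y)$.
Write $\mathrm{Ind}(u)$ for
$(\exists y\in u)\mathrm{Zero}(y)\wedge(\forall y\in u)(\exists z\in u)\mathrm{Succ}(y,z)$.

\begin{definition}
\label{ezfdefn}
EZF has the following axioms. The formula $\phi$ may have further free
variables, other than the variable for the set asserted to exist.
\begin{enumerate}
\setcounter{enumi}{-1}
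\item (Equality) $x=x$ and $x=y\to\phi(x)\to\phi(y)$.
\item (Modal Extensionality) $\Box\forall z(z\in x\leftrightarrow z\in y)\to x=y$.
\item ($\in$-Induction) $\forall x((\forall y\in x)\phi(y)\to\phi(x))\to\forall x\,\phi(x)$.
\item (Modal Foundation)
$\Box\forall x(\Box(\forall y\in x)\phi(y)\to\phi(x))\to\Box\forall x\,\phi(x)$.
\item (Pairing) $\exists z\Box\forall u(u\in z\leftrightarrow u=x\vee u=y)$.
\item (Union) $\exists y\Box\forall z(z\in y\leftrightarrow\exists v(v\in x\wedge z\in v))$.
\item (Comprehension) $\exists y\Box\forall z(z\in y\leftrightarrow z\in x\wedge\phi(z))$.
\item (Modal Power Set)
$\exists y\Box\forall z(z\in y\leftrightarrow\Box\forall u(u\in z\to u\in x))$.
\item (Infinity) $\exists u\,\Box\,\mathrm{Ind}(u)$.
\item (Modal Collection)\footnote{In the arXiv version of \cite{rinwalsh}, the
last box is printed with $\phi$ in its scope. Read literally, that would yield
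$\Box\psi\vee\Box\neg\psi$ for every $\psi$, so we take it to be a misprint. The
version with $\Box\phi$ in both hypothesis and conclusion follows from ours.}
$\Box(\forall y\in u)\exists z\,\phi(y,z)\to
\exists x\Box(\forall y\in u)\exists z(\Box(z\in x)\wedge\phi(y,z))$.
\item (Collection)
$(\forall y\in u)\exists z\,\phi(y,z)\to\exists x(\forall y\in u)(\exists z\in x)\phi(y,z)$.
\item (Numerals) $z\in\hat n\leftrightarrow\exists m(m<n\wedge z=\hat m)$, and
$\exists u\Box\forall z(z\in u\leftrightarrow\exists m\,z=\hat m)$.
\end{enumerate}
If $\Phi$ is a set of formulas $\phi(y,z)$, then $\EZF_\Phi$ is the theory in
which 9 and 10 are assumed only for $\phi\in\Phi$.
\end{definition}

\begin{definition}
The two theses are the following schemata. In both, $\phi$ may have number and
set parameters other than $e$ and $t$.
\begin{itemize}
\item (ECT) $\Box\forall m\exists n\Box\phi(m,n)\to
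\exists e\Box\forall m\exists t(\KT(e,m,t)\wedge\Box\phi(m,\KU(t)))$.
\item (SMT) $\exists e\forall m(\Box\phi(m)\leftrightarrow m\in W_e)$.
\end{itemize}
\end{definition}

Axioms 1--10 are those listed in \cite{rinwalsh}, and Numerals only links the
two sorts. By Numerals and Modal Extensionality, $\mathrm{Zero}(y)$ is
equivalent to $y=\hat0$, and $\mathrm{Succ}(\hat n,z)$ to $z=\widehat{n+1}$.
Since $\in$-Induction excludes $x\in x$, the map $n\mapsto\hat n$ is injective.
By induction on numbers, the $\hat n$ are exactly the sets lying in every $u$
with $\mathrm{Ind}(u)$. By the same induction, set-theoretic definitions of
primitive recursive functions that provably obey their recursion equations agree
with our function symbols. So the one-sorted forms of ECT and SMT, with
quantifiers bound to $\omega$, follow from ours.

The next definition carries the notion of a true theory from
\cite{carlson2000,alexander} over to $\L$.

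\begin{definition}
An \emph{$\omega$-structure} is a first-order structure $\M$ for the
$\Box$-free part of $\L$, with standard number sort, together with a truth value
for each formula $\Box\phi$ under each assignment. This value must depend only
on the values of the free variables, and must respect substitution of terms and
renaming of bound variables. Satisfaction extends to all formulas classically.
A set $K$ of sentences is \emph{true} if there is an $\omega$-structure
$\M\models K$ such that, for every sentence $\sigma$,
\[
\mbox{$\M\models\Box\sigma$ if and only if $\sigma\in K$.}
\]
\end{definition}

\section{Runs with Exact Codes}

This section contains all the self-reference in the paper.
Subsection \ref{motivation} is informal and is not used in the proofs.

\subsection{Motivation for Runs}
\label{motivation}

Think of a proof as a program which manipulates evidence. A program witnessing
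SMT has to name an index $e$. Afterwards it must convert any evidence $s$ for
$\Box\phi(m)$ into a computation showing $m\in W_e$, and convert any such
computation back into evidence for $\Box\phi(m)$. The set of $m$ for which
evidence exists will be far from r.e. But a single terminating run of a program
meets only finitely much evidence.

So let $W_e$ consist of the numbers $m$ for which evidence is presented during
the run. When $s$ is presented, we record it and enumerate $m$. When we are
shown that $m\in W_e$, we look $s$ up. The run depends on $e$, and $W_e$ depends
on the run. This is the kind of circle that the Recursion Theorem closes in
\cite{alexander}.

Self-truth survives because the agreement between $W_e$ and $\Box\phi$ holds
only in situations where $e$ has been set aside for this purpose. Evidence for a
boxed formula will have to work in every situation. The agreement therefore
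never becomes known, although the existence of some such $e$ does.

\subsection{Formal Details of Runs}

\begin{definition}
A \emph{world} is a triple $w=(R,P,L)$ where:
\begin{enumerate}
\item $R\subseteq\N$ (the acceptable outputs).
\item $P$ is a function from a finite set of numbers (the \emph{channels}) to
subsets of $\N^2$.
\item $L$ (the \emph{log}) is a finite set of triples $(e,m,s)$ with
$e\in\dom P$ and $(m,s)\in P(e)$.
\end{enumerate}
We write $(R,P,L)\leq(R',P',L')$ if $R=R'$, $P\subseteq P'$ and
$L\subseteq L'$. The world $w[e\mapsto Q]$ results from $w$ by adding a new
channel $e$ with $P(e)=Q$, and $w+(e,m,s)$ results by adding $(e,m,s)$ to the
log. We write $w_R$ for $(R,\emptyset,\emptyset)$.
\end{definition}

An \emph{instruction} is a number of one of the forms $\Ret(n)$, $\New(k)$,
$\Put(e,m,s,k)$, $\Get(e,m,k)$. These are fixed injective primitive recursive
codings with disjoint decidable ranges. The number $k$ is a program saying what
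to do next.

\begin{definition}
\label{gooddefn}
The sets $G_w$ of instructions \emph{good at $w$} form the least family such
that the following hold for every world $w=(R,P,L)$.
\begin{enumerate}
\item $\Ret(n)\in G_w$ if $n\in R$.
\item $\New(k)\in G_w$ if there is some $Q\subseteq\N^2$ such that
$k\cdot e\in G_{w[e\mapsto Q]}$ for every $e\notin\dom P$.
\item $\Put(e,m,s,k)\in G_w$ if $e\in\dom P$, $(m,s)\in P(e)$, and
$k\cdot t\in G_{w+(e,m,s)}$ for every $t$ with $\KT(e,m,t)$.
\item $\Get(e,m,k)\in G_w$ if $e\in\dom P$, $m\in W_e$, and $k\cdot s\in G_w$
for every $s$ with $(e,m,s)\in L$.
\end{enumerate}
\end{definition}

The last condition in 3 is vacuous if $m\notin W_e$, and the last condition in 4
is vacuous if the log has no entry for $m$. A well-chosen code prevents both
from happening in an actual run.

\begin{theorem}
\label{runtheorem}
(The Run Theorem)
There is a partial computable function $\Out$ such that $\Out(i)\in R$ whenever
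$R\subseteq\N$ and $i\in G_{w_R}$. In particular, $G_{w_\emptyset}$ is empty.
\end{theorem}

\begin{proof}
Fix a computable $\iota(a,j)$, injective in $j$, such that
$W_{\iota(a,j)}=\{m:\tup{j,m}\in W_a\}$. The \emph{run of $i$ with code $a$} is
the following computation. It maintains a current instruction (initially $i$), a
list of open channels $\iota(a,0),\ldots,\iota(a,\ell-1)$ (initially $\ell=0$),
and a log (initially empty).
\begin{itemize}
\item At $\Ret(n)$, it outputs $n$ and halts.
\item At $\New(k)$, it opens the channel $e=\iota(a,\ell)$ and passes to
$k\cdot e$.
\item At $\Put(e,m,s,k)$, where $e=\iota(a,j)$ is open, it adds $(e,m,s)$ to the
log and \emph{announces} $\tup{j,m}$. It then searches for $t$ with
$\KT(e,m,t)$ and passes to $k\cdot t$.
\item At $\Get(e,m,k)$, if the log contains some $(e,m,s)$, it passes to
$k\cdot s$ for the least such $s$.
\item In any other situation it idles forever.
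\end{itemize}
By the $S$-$m$-$n$ Theorem and the Recursion Theorem with parameters, there is a
total computable $i\mapsto a(i)$ such that $W_{a(i)}$ is the set of pairs
announced in the run of $i$ with code $a(i)$. Let $\Out(i)$ be the output of
that run, if there is one.

Fix $i$, and consider that run. For each open channel $e$,
\begin{quote}
($*$) $m\in W_e$ if and only if some triple $(e,m,s)$ enters the log at some
time.
\end{quote}
Call an instruction \emph{safe at} $w=(R,P,L)$ if the following holds: whenever
the run arrives at that instruction with $\dom P$ as its set of open channels
and $L$ as its log, it eventually outputs an element of $R$. We show that safety
satisfies the four closure conditions of Definition \ref{gooddefn}. By
minimality, every instruction good at $w$ is then safe at $w$, and applying this
to the start of the run proves the theorem. In each case, assume the hypothesis
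of the condition, with ``safe'' for ``good'', and suppose the run arrives at the
instruction in the manner described.

\case1 The instruction is $\Ret(n)$. The output is $n$, which is in $R$.

\case2 The instruction is $\New(k)$. The channel $e$ which the run opens is not
in $\dom P$, by the injectivity of $\iota$. So $k\cdot e$ is defined and safe at
$w[e\mapsto Q]$, and this world describes the next state of the run.

\case3 The instruction is $\Put(e,m,s,k)$. The run logs $(e,m,s)$, so
$m\in W_e$ by ($*$), and the search for $t$ succeeds. Then $k\cdot t$ is defined
and safe at $w+(e,m,s)$, which describes the next state.

\case4 The instruction is $\Get(e,m,k)$. If $L$ had no triple $(e,m,s)$, the run
would idle forever, and no such triple would ever be logged. By ($*$) this
contradicts the hypothesis $m\in W_e$. So the run passes to some $k\cdot s$ with
$(e,m,s)\in L$, and this is safe at $w$.
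\end{proof}

\section{Generic Axioms}

We will call an axiom generic when one piece of evidence for it works in every
world. Such axioms can be combined freely, so we may verify them one at a time.

\begin{definition}
\label{tvdefn}
A \emph{truth value} is a family $X=(X_w)$ of subsets of $\N$, indexed by
worlds, such that $X_w\subseteq X_{w'}$ whenever $w\leq w'$. We call the members
of $X_w$ \emph{challenges} to $X$ at $w$. The \emph{evidence} for $X$ at $w$,
and the \emph{generic evidence} for $X$, are the sets
\[
|X|_w=\{r\,:\,r\cdot\rho\in G_{w'}\mbox{ for all $w'\geq w$ and $\rho\in X_{w'}$}\},
\qquad [X]=\bigcap_w|X|_w.
\]
We define truth values $\False$, $\True$, $X\to Y$ and $\Box X$ by
$\False_w=\N$, $\True_w=\emptyset$, and
\begin{align*}
(X\to Y)_w&=\{\tup{r,\rho}\,:\,r\in|X|_w,\ \rho\in Y_w\},\\
(\Box X)_w&=\{k\,:\,k\cdot s\in G_{w'}\mbox{ for all $w'\geq w$ and $s\in[X]$}\}.
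\end{align*}
\end{definition}

Both challenges and evidence persist from $w$ to every $w'\geq w$. We use this
constantly. Note also that $(X\to\True)=\True$, and that every number is
evidence for $\True$.

For the rest of this section, fix a limit ordinal $\kappa\geq\omega\cdot3$. The
set of all truth values belongs to $V_{\omega\cdot2}$.

\begin{definition}
By recursion on rank, a \emph{name} is a function $a\in V_\kappa$ whose domain
is a set of names and whose values are truth values. For $n\in\N$, the name
$\hat n$ has domain $\{\hat m:m<n\}$ and sends $\hat m$ to the constant family
$\{m\}$. The name $\hat\omega$ does the same on $\{\hat m:m\in\N\}$. If
$A\in V_\kappa$ is a set of names, $A^*$ is the name with domain $A$ and
constant value $\False$.
\end{definition}

Let $\L^+$ be $\L$ with a set constant $\hat\omega$ and a new binary predicate
$\neps$ on sets. The base logic extends to $\L^+$ unchanged. We write $z\eps x$
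for $\neg(z\neps x)$, $(\forall z\eps x)\phi$ for
$\forall z(\neg\phi\to z\neps x)$, and $(\exists z\eps x)\phi$ for
$\neg\forall z(\phi\to z\neps x)$. These are logically equivalent to the usual
bounded quantifiers.

\begin{definition}
\label{interpdefn}
To each $\L^+$-formula $\phi$, with numbers and names assigned to its free
variables, we attach a truth value $\tv\phi$. The term $\hat t$ denotes the name
$\hat n$, where $n$ is the value of $t$.
\begin{enumerate}
\item A number equation has value $\True$ if it is correct, and $\False$
otherwise.
\item $\tv{c\neps a}$ is $a(c)$ if $c\in\dom a$, and $\True$ otherwise.
\item $\tv{\phi\to\psi}=(\tv\phi\to\tv\psi)$ and $\tv{\Box\phi}=\Box\tv\phi$.
\item $\tv{\forall n\,\phi(n)}_w=\{\tup{n,\rho}:n\in\N,\ \rho\in\tv{\phi(n)}_w\}$.
\item $\tv{\forall x\,\phi(x)}_w=\bigcup_a\tv{\phi(a)}_w$, where $a$ ranges over
names.
\item $\tv{a\in b}=\tv{(\exists z\eps b)\,a=z}$ and
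$\tv{a=b}=\tv{\Box((\forall z\eps a)\,z\in b\wedge(\forall z\eps b)\,z\in a)}$.
\end{enumerate}
We abbreviate $|\,\tv\phi\,|_w$ by $|\phi|_w$, and $[\,\tv\phi\,]$ by $[\phi]$.
\end{definition}

Clause 6 is a legitimate recursion. Since $(X\to\True)=\True$, a quantifier
bounded by $\eps a$ receives challenges only from members of $\dom a$. Hence
$\tv{a=b}$ is determined by values $\tv{c=d}$ with $c,d\in\dom a\cup\dom b$, and
the maximum of the two ranks decreases.

\begin{definition}
A formula $\phi(\vec n,\vec x)$ is \emph{generic} if there is a total computable
$r$ such that $r(\vec n)\in[\phi(\vec n,\vec a)]$ for all numbers $\vec n$ and
names $\vec a$. A set of formulas is \emph{generic} if it is r.e.\ and an index
for such an $r$ can be computed from each of its members.
\end{definition}

Thus the evidence may depend on number parameters, but not on set parameters.

\subsection{Logical Building Blocks}

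We will use four primitive recursive operations on evidence:
\begin{align*}
\App(r,p)&=\lambda\rho.\,r\cdot\tup{p,\rho}, &
\Pack(p,r)&=\lambda\tup{k,\rho}.\,k\cdot\tup{p,r,0},\\
\Bx(s)&=\lambda k.\,k\cdot s, &
\Dn(r)&=\lambda\tup{k,\rho}.\,k\cdot\tup{r,0}.
\end{align*}

\begin{lemma}
\label{toolkit}
The following hold at every world $w$.
\begin{enumerate}
\item If $r\in|\phi\to\psi|_w$ and $p\in|\phi|_w$, then $\App(r,p)\in|\psi|_w$.
If $r\in|\forall n\,\phi(n)|_w$, then $\App(r,n)\in|\phi(n)|_w$.
\item If $p\in|\phi|_w$ and $r\in|\psi|_w$, then
$\Pack(p,r)\in|\phi\wedge\psi|_w$. If $r\in|\phi(n)|_w$, then
$\Pack(n,r)\in|\exists n\,\phi(n)|_w$.
\item If $r\in|\phi(c)|_w$ for some name $c$, then
$\Dn(r)\in|\exists x\,\phi(x)|_w$. If $r\in|\phi(c)|_w$ for all $c\in\dom a$,
then $\Dn(r)\in|(\forall z\eps a)\phi(z)|_w$. If $c\in A$, then
$\Dn(0)\in[c\eps A^*]$.
\item If $s\in[\phi]$, then $\Bx(s)\in[\Box\phi]$.
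\item Suppose $r\in|\Box\phi|_w$, and $E(s)\in G_{w'}$ for all $w'\geq w$ and
$s\in[\phi]$. Then $r\cdot\lambda s.E(s)\in G_w$.
\item Suppose $r\in|\exists n\,\phi(n)|_w$, and $E(n,p)\in G_{w'}$ whenever
$w'\geq w$ and $p\in|\phi(n)|_{w'}$. Then
$r\cdot\tup{\lambda\tup{n,p,\rho}.E(n,p),\,0}\in G_w$. The same holds for a set
quantifier, with the coordinate $n$ deleted.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts 1, 4 and 5 are immediate from the definitions. For 2, a challenge to
$\phi\wedge\psi$ at $w'\geq w$ is a pair $\tup{k,\rho}$ with
$k\in|\phi\to\psi\to\bot|_{w'}$, and $\tup{p,r,0}$ is a challenge to
$\phi\to\psi\to\bot$ there. The two existential quantifiers are handled in the
same way. A challenge to $(\forall z\eps a)\phi(z)$ at $w'$ is a pair
$\tup{k,\rho}$ with $k\in|\neg\phi(c)|_{w'}$ for some $c\in\dom a$, and
$\tup{r,0}$ is a challenge to $\neg\phi(c)$. A challenge to $c\eps A^*$, for
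$c\in A$, is a pair $\tup{k,\rho}$ with $k$ evidence for $\False$, and every
number challenges $\False$. This proves 3. In 6, the hypothesis says that the
displayed $\lambda$-term lies in $|\forall n\neg\phi(n)|_w$.
\end{proof}

\begin{lemma}
\label{logiclemma}
If $\Theta$ is a finite union of generic sets, then the set of formulas
derivable from $\Theta$ in the base logic is generic.
\end{lemma}

\begin{proof}
The table gives generic evidence for each axiom. In each line the argument of
the outer $\lambda$ is the general form of a challenge to the axiom.
\[
\begin{array}{ll}
\phi\to\psi\to\phi & \lambda\tup{r,p,\rho}.\,r\cdot\rho\\
(\phi\to\psi\to\chi)\to(\phi\to\psi)\to\phi\to\chi
  & \lambda\tup{r,p,q,\rho}.\,r\cdot\tup{q,\App(p,q),\rho}\\
\neg\neg\phi\to\phi
  & \lambda\tup{r,\rho}.\,r\cdot\tup{\lambda\tup{p,\rho'}.\,p\cdot\rho,\ 0}\\
\forall n\,\phi(n)\to\phi(t) & \lambda\tup{r,\rho}.\,r\cdot\tup{t,\rho}\\
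\forall n(\phi\to\psi)\to\phi\to\forall n\,\psi
  & \lambda\tup{r,p,n,\rho}.\,r\cdot\tup{n,p,\rho}\\
\Box(\phi\to\psi)\to\Box\phi\to\Box\psi
  & \lambda\tup{r,p,k}.\,r\cdot\lambda s.\,p\cdot\lambda s'.\,k\cdot\App(s,s')\\
\Box\phi\to\phi & \lambda\tup{r,\rho}.\,r\cdot\lambda s.\,s\cdot\rho\\
\Box\phi\to\Box\Box\phi & \lambda\tup{r,k}.\,r\cdot\lambda s.\,k\cdot\Bx(s)\\
\mbox{correct number equations} & 0\\
\neg(n+1=0) & \lambda\tup{r,\rho}.\,r\cdot0\\
m=n\to\phi(m)\to\phi(n)
  & \lambda\tup{r,p,\rho}.\,(p\cdot\rho\mbox{ if $m=n$, else }r\cdot0)\\
\phi(0)\to\forall n(\phi(n)\to\phi(n+1))\to\forall n\,\phi(n)
  & \lambda\tup{r,p,n,\rho}.\,I(n)\cdot\rho
\end{array}
\]
In the last line, $I(0)=r$ and $I(n+1)=\App(\App(p,n),I(n))$. By induction,
$I(n)$ is evidence for $\phi(n)$ at the world of the challenge. In the third
line, $\rho$ remains a challenge to $\phi$ at all later worlds, so the inner
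$\lambda$-term is evidence for $\neg\phi$. The three modal lines follow from
parts 1, 4 and 5 of Lemma \ref{toolkit}, and the remaining lines directly from
Definition \ref{interpdefn} and part 1. For the quantifier axioms of set sort,
delete the coordinate $t$ or $n$.

For modus ponens, use $\App$, giving arbitrary fixed values to variables which
do not occur in the conclusion. For necessitation, use $\Bx$. Generalization
over a number variable replaces $r(n)$ by $\lambda\tup{n,\rho}.\,r(n)\cdot\rho$,
and generalization over a set variable leaves $r$ unchanged. All of this is
effective in the derivation, and a derivation can be found by search.
\end{proof}

\subsection{Building Blocks for the Two Theses}

The Run Theorem lets us extract witnesses from generic evidence. This is all
that ECT requires.

\begin{lemma}
\label{ectlemma}
ECT is generic.
\end{lemma}

\begin{proof}
Fix $\phi$ and values for its parameters. Suppose
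$s\in[\forall m\exists n\Box\phi(m,n)]$ and $m\in\N$. Put
\[
R=\{\tup{n,s'}:s'\in[\phi(m,n)]\},\qquad
i=\App(s,m)\cdot\tup{\lambda\tup{n,p,\rho}.\,p\cdot\lambda s'.\,\Ret(\tup{n,s'}),\ 0}.
\]
Every world above $w_R$ has $R$ as its set of acceptable outputs. So
$i\in G_{w_R}$, by parts 1, 5 and 6 of Lemma \ref{toolkit}. By Theorem
\ref{runtheorem}, $\Out(i)$ is a pair $\tup{n_m,s_m}$ with
$s_m\in[\phi(m,n_m)]$. This pair is computed from $s$ and $m$ alone.

Let $e(s)=\lambda m.\,n_m$, and let $t_m$ be the least $t$ with
$\KT(e(s),m,t)$. Then $\KU(t_m)=n_m$, so
\[
c(s)=\lambda\tup{m,\rho}.\,\Pack(t_m,\Pack(0,\Bx(s_m)))\cdot\rho
\]
lies in $[\forall m\exists t(\KT(e(s),m,t)\wedge\Box\phi(m,\KU(t)))]$. By parts
2, 4 and 5 of Lemma \ref{toolkit},
\[
\lambda\tup{r,\rho}.\,r\cdot\lambda s.\,\Pack(e(s),\Bx(c(s)))\cdot\rho
\]
is generic evidence for the instance of ECT.
\end{proof}

The next lemma says that a channel is an exact code, in those worlds where it
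has been given the right contents.

\begin{lemma}
\label{channellemma}
There is a computable function $b(e,m)$ with the following property. Let
$w=(R,P,L)$ be a world, let $e\in\dom P$ and $m\in\N$, and let $\phi$ be a
formula with values assigned to its free variables. If
$\{s:(m,s)\in P(e)\}=[\phi]$, then
$b(e,m)\in|\Box\phi\leftrightarrow m\in W_e|_w$.
\end{lemma}

\begin{proof}
Let $b(e,m)=\Pack(f,g)$, where
\begin{align*}
f&=\lambda\tup{r,\rho}.\,r\cdot\lambda s.\,
   \Put(e,m,s,\ \lambda t.\,\Pack(t,0)\cdot\rho),\\
g&=\lambda\tup{r,k}.\,r\cdot\tup{\lambda\tup{t,p,\rho}.\,
   (\Get(e,m,k)\mbox{ if $\KT(e,m,t)$, else }p\cdot0),\ 0}.
\end{align*}

\claim1 $f\in|\Box\phi\to m\in W_e|_w$.

Let $w'\geq w$, $r\in|\Box\phi|_{w'}$ and $\rho\in\tv{m\in W_e}_{w'}$. By Lemma
\ref{toolkit} part 5, it suffices to show that the $\Put$ instruction is good at
$w''$ whenever $w''\geq w'$ and $s\in[\phi]$. We have $(m,s)\in P(e)$. If
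$\KT(e,m,t)$, then $\Pack(t,0)\in[m\in W_e]$, and $\rho$ is still a challenge at
$w''+(e,m,s)$. So $\Pack(t,0)\cdot\rho$ is good there, and clause 3 of
Definition \ref{gooddefn} applies.

\claim2 $g\in|m\in W_e\to\Box\phi|_w$.

Let $w'\geq w$, $r\in|m\in W_e|_{w'}$ and $k\in\tv{\Box\phi}_{w'}$. We use Lemma
\ref{toolkit} part 6, so let $w''\geq w'$ and $p\in|\KT(e,m,t)|_{w''}$. If
$\KT(e,m,t)$ fails, then $p$ is evidence for $\False$, and $p\cdot0\in G_{w''}$.
If it holds, then $m\in W_e$. Each triple $(e,m,s)$ in the log of $w''$ has
$(m,s)\in P(e)$, hence $s\in[\phi]$, hence $k\cdot s\in G_{w''}$. So
$\Get(e,m,k)\in G_{w''}$ by clause 4 of Definition \ref{gooddefn}.
\end{proof}

\begin{lemma}
\label{smtlemma}
SMT is generic.
\end{lemma}

\begin{proof}
Fix $\phi$ and values for its parameters, and let
$Q=\{(m,s):s\in[\phi(m)]\}$. Let
$d(e)=\lambda\tup{m,\rho}.\,b(e,m)\cdot\rho$. Suppose $\rho$ is a challenge at
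$w$ to $\exists e\forall m(\Box\phi(m)\leftrightarrow m\in W_e)$, and $e$ is not
a channel of $w$. By Lemma \ref{channellemma}, $d(e)$ is evidence for
$\forall m(\Box\phi(m)\leftrightarrow m\in W_e)$ at $w[e\mapsto Q]$. So
$\Pack(e,d(e))\cdot\rho$ is good at $w[e\mapsto Q]$. By clause 2 of Definition
\ref{gooddefn},
\[
\lambda\rho.\,\New(\lambda e.\,\Pack(e,d(e))\cdot\rho)
\]
is generic evidence for the instance of SMT.
\end{proof}

There is no circularity here, even though $Q$ is defined by quantifying over all
worlds. The worlds and the sets $G_w$ were fixed before any formula was
interpreted, and every subset of $\N^2$ was allowed as the contents of a channel.

\subsection{Set-theoretic Building Blocks}

We first verify axioms about $\eps$, and then derive EZF from them. Only
collection places a further demand on $\kappa$.

\begin{definition}
We say $\kappa$ \emph{collects} an $\L$-formula $\phi(y,z)$ if the following
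holds for all values of its parameters and every name $a$. There is a set
$A\in V_\kappa$ of names such that for every $c\in\dom a$ and every name $d$,
some $d'\in A$ has $\tv{\phi(c,d')}=\tv{\phi(c,d)}$.
\end{definition}

\begin{lemma}
\label{epsilonlemma}
Suppose $\Phi$ is an r.e.\ set of formulas, each collected by $\kappa$. The
following axioms form a generic set. Here $\phi$ ranges over $\Phi$ in 6, and
over all $\L^+$-formulas elsewhere.
\begin{enumerate}
\item $x\in y\leftrightarrow(\exists z\eps y)\,x=z$, and
$x=y\leftrightarrow\Box((\forall z\eps x)\,z\in y\wedge(\forall z\eps y)\,z\in x)$.
\item $\in$-Induction and Modal Foundation, with $(\forall y\eps x)$ in place of
$(\forall y\in x)$.
\item $\exists y\Box\forall z(z\eps y\leftrightarrow z\eps x\wedge\phi(z))$.
\item $\exists z\Box(x\eps z\wedge y\eps z)$, and
$\exists y\Box(\forall v\eps x)(\forall z\eps v)\,z\eps y$.
\item $\exists y\Box\forall z\exists v(v\eps y\wedge
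\Box\forall u(u\eps v\leftrightarrow u\eps x\wedge u\in z))$.
\item $\exists x\Box(\forall y\eps u)(\exists z\,\phi(y,z)\to
\exists z(\Box(z\eps x)\wedge\phi(y,z)))$.
\item $(\forall z\eps\hat n)\phi(z)\leftrightarrow\forall m(m<n\to\phi(\hat m))$,
and $(\forall z\eps\hat\omega)\phi(z)\leftrightarrow\forall m\,\phi(\hat m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{logiclemma} we may replace a formula by one equivalent to it in
the base logic. When two formulas have the same truth value,
$\lambda\tup{r,\rho}.\,r\cdot\rho$ is generic evidence for each implication
between them. The names constructed below lie in $V_\kappa$ because $\kappa$ is
a limit.

(1) The two sides have the same truth value.

(2) By the Recursion Theorem there are total computable functions $h$ and $h'$
with
\[
h(s)\cdot\rho\simeq s\cdot\tup{\Dn(h(s)),\rho},\qquad
h'(s)\cdot\rho\simeq s\cdot\tup{\Bx(\Dn(h'(s))),\rho}.
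\]
Suppose $s\in|\forall x((\forall y\eps x)\phi(y)\to\phi(x))|_w$. If
$h(s)\in|\phi(c)|_w$ for all $c\in\dom a$, then
$\Dn(h(s))\in|(\forall y\eps a)\phi(y)|_w$ by Lemma \ref{toolkit} part 3, and so
$h(s)\in|\phi(a)|_w$. By induction on rank, $h(s)\in|\forall x\,\phi(x)|_w$.
Thus $\lambda\tup{s,\rho}.\,h(s)\cdot\rho$ is generic evidence for the first
schema. Next suppose $s\in[\forall x(\Box(\forall y\eps x)\phi(y)\to\phi(x))]$.
The same induction, now using part 4 as well, gives
$h'(s)\in[\forall x\,\phi(x)]$. Thus
$\lambda\tup{r,k}.\,r\cdot\lambda s.\,k\cdot h'(s)$ is generic evidence for the
second.

(3) Let $x$ have the value $a$. Let $a_\phi$ be the name with domain $\dom a$
given by $a_\phi(c)=(\tv{\phi(c)}\to a(c))$. For every name $c$ we have
$\tv{c\neps a_\phi}=\tv{\phi(c)\to c\neps a}$; outside $\dom a$ both sides are
$\True$. So there is generic evidence, independent of the names involved, for
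$\Box\forall z(z\eps a_\phi\leftrightarrow z\eps a\wedge\phi(z))$. Apply $\Dn$.

(4) Let $x,y$ have the values $a,a'$. For the first formula, take the witness
$\{a,a'\}^*$ and the evidence $\Bx(\Pack(\Dn(0),\Dn(0)))$. For the second, take
the witness $(\bigcup_{c\in\dom a}\dom c)^*$ and the evidence
$\Bx(\Dn(\Dn(\Dn(0))))$. In each case apply $\Dn$ once more.

(5) Let $x$ have the value $a$, and let $A$ be the set of all names with domain
$\dom a$. Take $A^*$ for $y$. Given a value $c$ for $z$, take for $v$ the name
$a_\phi$ from (3), where $\phi(u)$ is $u\in c$. Then $a_\phi\in A$, so $\Dn(0)$
is generic evidence for the first conjunct, and (3) supplies generic evidence
for the second. Neither depends on $a$ or $c$. Combine them by Lemma
\ref{toolkit}.

(6) Let $u$ have the value $a$. Choose $A$ as in the definition of collecting,
and take $A^*$ for $x$. Let $c\in\dom a$. At any world, evidence $p$ for some
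$\phi(c,d)$ is also evidence for $\phi(c,d')$ with $d'\in A$. So
$q(p)=\Dn(\Pack(\Bx(\Dn(0)),p))$ is evidence there for
$\exists z(\Box(z\eps A^*)\wedge\phi(c,z))$. By Lemma \ref{toolkit} part 6,
\[
\lambda\tup{r,\rho}.\,r\cdot\tup{\lambda\tup{p,\rho'}.\,q(p)\cdot\rho,\ 0}
\]
is generic evidence for the implication, for every $c\in\dom a$. Apply $\Dn$,
$\Bx$ and $\Dn$.

(7) The challenges to $(\forall z\eps\hat n)\phi(z)$ at $w$ are the pairs
$\tup{k,m}$ with $m<n$ and $k\in|\neg\phi(\hat m)|_w$. The challenges to
$\forall m(m<n\to\neg\neg\phi(\hat m))$ are the tuples $\tup{m,p,k,\rho}$ with
$p\in|m<n|_w$ and $k\in|\neg\phi(\hat m)|_w$. So the two implications between
these formulas have the generic evidence
\[
\lambda\tup{r,m,p,k,\rho}.\,(r\cdot\tup{k,m}\mbox{ if $m<n$, else }p\cdot0)
\qquad\mbox{and}\qquad
\lambda\tup{r,k,m}.\,r\cdot\tup{m,0,k,0}.
\]
For $\hat\omega$, delete the test $m<n$ and the coordinate belonging to it.
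\end{proof}

\begin{lemma}
\label{derivelemma}
The axioms of $\EZF_\Phi$ are derivable in the base logic from the axioms of
Lemma \ref{epsilonlemma}.
\end{lemma}

\begin{proof}
Numbers in parentheses refer to Lemma \ref{epsilonlemma}. We use the standard
fact that if $\psi$ follows from assumptions which are all equivalent to boxed
formulas, then so does $\Box\psi$. By (1), $x=y$ is such an assumption.

\claim1 Equality of sets is an equivalence relation.

Symmetry is immediate from (1). For the other two laws we use the second schema
in (2). Assume $\Box(\forall y\eps x)\,y=y$. This implies
$(\forall y\eps x)\,y\in x$, hence the box of that formula, hence $x=x$. So
equality is reflexive.

Let $\phi(x)$ be $\forall y\forall z(x=y\to y=z\to x=z)$. Assume
$\Box(\forall u\eps x)\phi(u)$, $x=y$ and $y=z$. If $u\eps x$, there are
$v\eps y$ and $v'\eps z$ with $u=v$ and $v=v'$. By $\phi(u)$ we get $u=v'$, so
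$u\in z$. If $v'\eps z$, there are $v\eps y$ and $u\eps x$ with $v'=v$ and
$v=u$. By symmetry and $\phi(u)$ we get $v'=u$, so $v'\in x$. These two
conclusions may be boxed, which gives $x=z$. So $\phi(x)$ holds.

\claim2 The Equality axioms hold, and for $\L$-formulas $\phi$,
$(\forall z\in x)\phi(z)\leftrightarrow(\forall z\eps x)\phi(z)$.

Assume $x=y$. By transitivity, $x\in z$ implies $y\in z$. If $z\in x$, then
$z=u$ for some $u\eps x$; since $u\in y$, we get $z\in y$. Substitution in
arbitrary $\L$-formulas follows by induction on the formula, using
$x=y\to\Box(x=y)$ in the modal step. Reflexivity gives $z\eps x\to z\in x$.
Together with substitution and (1), this gives the last assertion.

\claim3 The remaining axioms hold.

Modal Extensionality follows from (1) and $z\eps x\to z\in x$. The two
foundation schemata follow from (2) and Claim 2. For the $y$ supplied by (3), it
is known that $z\in y$ just in case $z=u$ for some $u\eps x$ with $\phi(u)$. By
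substitution, this is Comprehension.

Given Comprehension, Pairing, Union and Modal Power Set each require only a set
known to contain everything with the relevant property. For Pairing and Union,
(4) and Claim 2 supply such sets. For Modal Power Set, take the $y$ of (5), and
argue under its box. Suppose $\Box\forall u(u\in z\to u\in x)$. The $v\eps y$
supplied by (5) satisfies
$\Box\forall u(u\in v\leftrightarrow u\in x\wedge u\in z)$, as in the proof of
Comprehension. So $v=z$ by Modal Extensionality, and $z\in y$.

For $\phi\in\Phi$, (6) and Claim 2 give
\[
\exists x\Box(\forall y\in u)\bigl(\exists z\,\phi(y,z)\to
\exists z(\Box(z\in x)\wedge\phi(y,z))\bigr),
\]
which implies both Modal Collection and Collection.

Applying (7) to the formula $\neg(x=z)$ gives
$x\in\hat n\leftrightarrow\exists m(m<n\wedge x=\hat m)$ and
$x\in\hat\omega\leftrightarrow\exists m\,x=\hat m$. With necessitation, these
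give Numerals, as well as $\mathrm{Zero}(\hat0)$ and
$\mathrm{Succ}(\hat n,\widehat{n+1})$. By substitution,
$\mathrm{Ind}(\hat\omega)$ is a theorem, and Infinity follows.
\end{proof}

The results of this section may be summarized as follows.

\begin{corollary}
\label{summary}
If $\Phi$ is r.e.\ and $\kappa$ collects each member of $\Phi$, then the theory
$\EZF_\Phi+\ECT+\SMT$ is generic.
\end{corollary}

\begin{proof}
By Lemmas \ref{logiclemma}, \ref{ectlemma}, \ref{smtlemma}, \ref{epsilonlemma}
and \ref{derivelemma}, it is an r.e.\ subset of a generic set.
\end{proof}

\section{First Consistency Result: Assuming Only ZF}

It remains to find suitable ordinals $\kappa$.

\begin{lemma}
\label{kappalemma}
\begin{enumerate}
\item For each finite set $\Phi$ of formulas, ZF proves that some limit ordinal
$\kappa\geq\omega\cdot3$ collects every member of $\Phi$.
\item (ZFC) An inaccessible cardinal $\kappa$ collects every formula.
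\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the finitely many subformulas of members of $\Phi$, Definition
\ref{interpdefn} makes sense with $V$ in place of $V_\kappa$. Given a name $a$
and parameters, the pairs $(c,\tv{\phi(c,d)})$ with $c\in\dom a$ form a set,
because the truth values do. By Collection in ZF, some set $A$ of names contains
a witness $d$ for each such pair. Thus ZF proves that $V$ collects each
$\phi\in\Phi$. By the Reflection Theorem, choose a limit
$\kappa\geq\omega\cdot3$ such that $V_\kappa$ reflects these finitely many
statements and the definitions occurring in them. Their relativizations say that
$\kappa$ collects each $\phi\in\Phi$.

(2) There are fewer than $\kappa$ such pairs. By regularity, the least ranks of
their witnesses have a strict upper bound $\alpha<\kappa$. Let $A$ be the set of
names in $V_\alpha$.
\end{proof}

We can now prove the first finding from the introduction.

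\begin{theorem}
If ZF is consistent, then $\EZF+\ECT+\SMT$ is consistent.
\end{theorem}

\begin{proof}
A derivation of $\bot$ would take place in $\EZF_\Phi+\ECT+\SMT$ for some finite
$\Phi$, and ZF would verify that derivation. Reason in ZF. By Lemma
\ref{kappalemma} and Corollary \ref{summary}, there is some $r\in[\bot]$. Since
$0$ is a challenge to $\bot$, we have $r\cdot0\in G_{w_\emptyset}$. This
contradicts Theorem \ref{runtheorem}.
\end{proof}

\section{Well-Foundation and the $\omega$-Rule}

Consistency does not yet give us a machine, since the index promised by SMT
might be a nonstandard number. To obtain an $\omega$-structure, we show that a
failed search for one is a well-founded computable tree, and that evidence can
be passed down such a tree. Fix $\kappa$ as before.

\begin{lemma}
\label{omegalemma}
Let $\Theta$ be a generic $\L$-theory, closed under derivability in the base
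logic and containing the Equality axioms. There is a partial computable function
$F$ with the following property. Suppose that:
\begin{enumerate}
\item $\Sigma$ is a decidable set of $\L$-sentences and $w$ is a world.
\item $f$ is a partial computable function with $f(\tau)\in|\tau|_w$ for every
$\tau\in\Sigma$.
\item $\chi$ is a sentence which holds in every $\omega$-structure satisfying
$\Theta\cup\Sigma$.
\end{enumerate}
Then $F(\Sigma,f,\chi)\in|\chi|_w$, where $\Sigma$ and $f$ are given to $F$ by
indices.
\end{lemma}

\begin{proof}
List effectively as $\theta_0,\theta_1,\ldots$ the $\L$-formulas with no free
number variables. We attach such a formula $\gamma_\nu$ to each finite sequence
$\nu$ of numbers. Let $\gamma_\emptyset$ be $\neg\chi$. If $\nu$ has length $i$,
let
\[
\gamma_{\nu^\frown0}\equiv\gamma_\nu\wedge\theta_i,\qquad
\gamma_{\nu^\frown(k+1)}\equiv\gamma_\nu\wedge\neg\theta_i\wedge\neg\eta,
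\]
where $\eta$ is chosen as follows. If $\theta_i$ is $\forall n\,\psi(n)$, then
$\eta$ is $\psi(\overline k)$. If $\theta_i$ is $\forall x\,\psi(x)$, then
$\eta$ is $\psi(y)$, for the first set variable $y$ occurring in neither
$\gamma_\nu$ nor $\theta_i$. Otherwise $\eta$ is $\theta_i$.

Let $\delta_\nu$ be the universal closure of $\neg\gamma_\nu$. In each of the
three cases we can compute a formula $\xi_\nu(n)$, with at most $n$ free, such
that $\delta_{\nu^\frown(k+1)}\equiv\xi_\nu(\overline k)$ for all $k$, and the
base logic proves
\[
\delta_{\nu^\frown0}\to\forall n\,\xi_\nu(n)\to\delta_\nu.
\tag{$\dagger$}
\]
In the second case, this uses the freshness of $y$.

Fix an enumeration of $\Theta$. Call a sequence $\nu$ of length $i$ \emph{dead}
if one of the first $i$ members of $\Theta$ has the form
$\tau_1\to\cdots\to\tau_j\to\neg\gamma_\mu$, where $j\geq0$, each
$\tau_l\in\Sigma$, and $\mu$ is an initial segment of $\nu$. Being dead is
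decidable.

\claim1 Every infinite sequence has a dead initial segment.

Suppose some infinite sequence has none. Let $\Gamma$ consist of those
$\theta_i$ which follow, by an implication in $\Theta$, from finitely many
members of $\Sigma$ and one $\gamma_\mu$ along the sequence. Then $\Gamma$ is
closed under modus ponens, and $\bot\notin\Gamma$ because no initial segment is
dead. By construction $\Gamma$ contains each $\theta_i$ or its negation.
Whenever it contains the negation of a universal formula, it contains the
negation of an instance, by a numeral or a set variable as appropriate.

Define $\M$ as follows. Its numbers are standard. Its sets are the set terms
without number variables, two being identified when $\Gamma$ contains the
equation between them. An atomic or boxed formula holds under an assignment just
in case $\Gamma$ contains the result of substituting numerals and representative
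terms, with bound variables renamed as necessary. By the equality axioms of the
two sorts, the choice of representatives does not matter. Closed number
equations are decided correctly by the base logic. So $\M$ is an
$\omega$-structure, and by induction on formulas the same criterion of truth
holds for every formula. Hence $\M$ satisfies $\Theta$, $\Sigma$ and $\neg\chi$,
contrary to hypothesis 3.

\claim2 From $\nu$ we can compute some $r(\nu)\in|\delta_\nu|_w$.

We define $r$ by the Recursion Theorem, uniformly in $\Sigma$, $f$ and $\chi$.
If $\nu$ is dead, then $\Theta$ contains a sentence
$\tau_1\to\cdots\to\tau_j\to\delta_\nu$ with each $\tau_l\in\Sigma$. Find one,
compute generic evidence for it, and let $r(\nu)$ be the result of applying that
evidence to $f(\tau_1),\ldots,f(\tau_j)$ by $\App$. Then
$r(\nu)\in|\delta_\nu|_w$. If $\nu$ is not dead, compute generic evidence $q$
for ($\dagger$) and let
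\[
r(\nu)=\App\Bigl(\App\bigl(q,r(\nu^\frown0)\bigr),\
\lambda\tup{k,\rho}.\,r(\nu^\frown(k+1))\cdot\rho\Bigr).
\]
If the claim holds for all immediate extensions of $\nu$, then the
$\lambda$-term lies in $|\forall n\,\xi_\nu(n)|_w$, and the claim holds for
$\nu$. So if it failed for some $\nu$, it would fail along an infinite sequence
extending $\nu$. Extensions of dead sequences are dead, so this sequence would
have no dead initial segment, contrary to Claim 1.

\smallskip
Finally, $\delta_\emptyset$ is $\neg\neg\chi$. Let $F(\Sigma,f,\chi)$ be the
result of applying generic evidence for $\neg\neg\chi\to\chi$ to $r(\emptyset)$.
\end{proof}

\section{Second Consistency Result: A True Machine}

We now use a single channel for all sentences at once. If no index described a
true theory, the refutations of all the indices could be assembled into one good
instruction, and the Run Theorem would defeat that instruction with its own code.

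\begin{theorem}
\label{maintheorem}
Suppose $\Phi$ is an r.e.\ set of formulas, each collected by the limit ordinal
$\kappa\geq\omega\cdot3$, and $S$ is an r.e.\ set of correct arithmetical
sentences. There is a true r.e.\ set $K$ of sentences which contains every
sentence of $\EZF_\Phi+\ECT+\SMT+S$.
\end{theorem}

\begin{proof}
Let $\Theta_0=\EZF_\Phi+\ECT+\SMT$. By Corollary \ref{summary}, $\Theta_0$ is
generic. Each $\sigma\in S$ holds in every $\omega$-structure. So Lemma
\ref{omegalemma}, applied to $\Theta_0$ with $\Sigma=\emptyset$, computes from
$\sigma$ a number which is evidence for $\sigma$ at every world. Thus $S$ is
generic. By Lemma \ref{logiclemma}, so is $\Theta=\Theta_0+S$.

For each $e\in\N$, let $\Sigma_e$ be the decidable set of all sentences
\[
\Box\sigma\leftrightarrow\overline{\gn\sigma}\in W_{\overline e}
\qquad\mbox{($\sigma$ an $\L$-sentence).}
\]

\claim1 For some $e$, there is an $\omega$-structure satisfying
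$\Theta\cup\Sigma_e$.

Suppose not. Let
$Q=\{(\gn\sigma,s):\mbox{$\sigma$ is an $\L$-sentence and $s\in[\sigma]$}\}$.
This is a set, because the names form a set and Definition \ref{interpdefn} is
therefore a single recursion over all formulas. By Lemma \ref{channellemma},
$b(e,\gn\sigma)$ is evidence at $w_\emptyset[e\mapsto Q]$ for the member of
$\Sigma_e$ corresponding to $\sigma$. By supposition, $\bot$ holds in every
$\omega$-structure satisfying $\Theta\cup\Sigma_e$. So Lemma \ref{omegalemma}
yields a computable function $g$ such that
\[
g(e)\in|\bot|_{w_\emptyset[e\mapsto Q]}\quad\mbox{for every $e\in\N$.}
\]
Then $g(e)\cdot0$ is good at $w_\emptyset[e\mapsto Q]$ for every $e$. By clause
2 of Definition \ref{gooddefn},
$\New(\lambda e.\,g(e)\cdot0)\in G_{w_\emptyset}$. This contradicts Theorem
\ref{runtheorem}.

\claim2 Let $e$ and $\M\models\Theta\cup\Sigma_e$ be as in Claim 1, and let $K$
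be the set of sentences $\sigma$ with $\gn\sigma\in W_e$. Then $K$ is as
required.

The set $K$ is r.e. Since $\M\models\Sigma_e$ and the numbers of $\M$ are
standard, $\M\models\Box\sigma$ if and only if $\sigma\in K$. Since $\M$
satisfies $\Box\sigma\to\sigma$, it follows that $\M\models K$. So $K$ is true.
If $\sigma$ is a sentence of $\Theta$, then $\Box\sigma\in\Theta$ by
necessitation, so $\M\models\Box\sigma$ and $\sigma\in K$.
\end{proof}

The second and third findings from the introduction follow.

\begin{corollary}
Every arithmetical sentence provable in $\EZF+\ECT+\SMT$ is provable in ZF.
\end{corollary}

\begin{proof}
Such a sentence $\sigma$ is provable in $\EZF_\Phi+\ECT+\SMT$ for some finite
$\Phi$. By Lemma \ref{kappalemma} part 1 and Theorem \ref{maintheorem}, ZF
proves that $\sigma$ holds in some $\omega$-structure. As $\sigma$ is
arithmetical, ZF proves $\sigma$.
\end{proof}

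\begin{corollary}
\label{truemachine}
(ZFC) Suppose there is an inaccessible cardinal. For every r.e.\ set $S$ of
correct arithmetical sentences, some true r.e.\ set of sentences contains every
sentence of $\EZF+\ECT+\SMT+S$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{maintheorem} with $\Phi$ the set of all formulas, using Lemma
\ref{kappalemma} part 2.
\end{proof}

The machine of Corollary \ref{truemachine} knows the axioms of epistemic set
theory, each instance of its own truthfulness, and each instance of the two
theses. The proof does not exhibit its index, and by Reinhardt's theorem the
machine cannot know that index. We leave open whether the axiom of choice can be
added, and whether the $\omega$-structure can be made well founded.

\end{document}
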